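\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\en}{\mathrm{E}_0}
\newcommand{\kk}{\mathrm{k}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\title{Type and index of $\en$-semigroups along the rays of a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the product of two commuting $\en$-semigroups on $B(H)$ is spatial if and only if both factors are spatial. The spatial directions of an $\en$-semigroup over a closed convex cone thus form a face, and we show that on this face Arveson's index is the rank of a linear pencil of positive operators. In contrast, we construct a $2$-parameter $\en$-semigroup which is of type I along every rational ray and of type II along almost every ray. We also construct a pure $\en$-semigroup with an $\omega$-unit for every multiplier $\omega$.
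\end{abstract}

\maketitle

\section{Introduction}

The first invariants of a one parameter $\en$-semigroup on $B(H)$ are its type and its index, which go back to Powers \cite{Pow} and Arveson \cite{Fock}. Both are defined through units, that is, intertwining semigroups of isometries. An $\en$-semigroup is spatial if it has a unit, and of type III otherwise. A spatial one is of type I if the units generate its product system, and of type II if they do not. The index is the dimension of the space of units, and it classifies the type I examples. All three types occur (see \cite{Arveson} and \cite{T}). Arveson's addition formula \cite{add} says that a tensor product is spatial exactly when both factors are, and that the indices then add.

Arjunan, Srinivasan and Sundar \cite{ASS} began the systematic study of $\en$-semigroups $\{\alpha_x\}_{x\in P}$ over a closed convex cone $P$. They found that units over $P$ are scarce: their CCR flows have essentially one, although the restriction to each ray is of type I. Sundar \cite{Sundar} then gave decomposable examples with no unit at all. Decomposable systems were analysed further in \cite{NS1}, and CAR flows in \cite{Sri} and \cite{NS2}. Sarkar and Sundar \cite{SS} defined an index from the units over $P$, which vanishes for the CCR flows just mentioned.

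One can always restrict $\alpha$ to a ray and take the type and index of $\alpha^x=\{\alpha_{tx}\}_{t\geq0}$. How do these depend on $x$? In one parameter language, what can be said about $\beta_t\gamma_t$ when $\beta$ and $\gamma$ are commuting $\en$-semigroups? Shalit \cite{Shalit} raised this question for the commuting type I semigroups obtained from his dilation theorem, asking whether their product could be of a new kind. The difficulty is that commuting semigroups need not split as a tensor product, and a unit of one need not commute with any unit of the other.

In this paper we answer these questions for arbitrary $\en$-semigroups. We prove that $\beta\gamma$ is spatial if and only if both $\beta$ and $\gamma$ are, and that then
\[
\max(\ind\beta,\ind\gamma)\leq \ind(\beta\gamma)\leq \ind\beta+\ind\gamma .
\]
Over a cone, the spatial directions form a face (Theorem \ref{face}). So either every ray is spatial or every interior ray is of type III. In the first case there is a linear map $Q$ on $\bbr^d$, sending $P$ to positive operators, such that
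\[
\ind(\alpha^x)=\rank Q(x)\qquad (x\in P)
\]
(Theorem \ref{pencil}). The pencil $Q$ is a cocycle conjugacy invariant. It is a multi-parameter form of Arveson's index which needs no units over $P$.

The distinction between types I and II obeys no such law. The product of two commuting type I semigroups can be of type II, and the other way round. A $2$-parameter $\en$-semigroup can even be of type I along all rational rays and of type II along almost all rays (Corollary \ref{sundialcor}).

The sections are arranged as follows. Section 2 fixes notation. Section 3 contains the main estimate, which controls Trotter products of an approximate unit uniformly in the mesh. It treats the range projections of units as events, a point of view due to Tsirelson \cite{T} and Liebscher \cite{lieb}. In Section 4 we use the estimate to carry units from one ray to another, and in Section 5 we construct the pencil.

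The last two sections contain examples and are independent of Sections 3 to 5. In Section 6 we construct semigroups whose type jumps between I and II. In Section 7 we solve the problem, posed in \cite[Example 5.5]{ASS}, of finding a pure $\en$-semigroup with a unit twisted by a non-trivial multiplier.

\section{Preliminaries}

Throughout, $P\subset\bbr^d$ is a closed, pointed, spanning convex cone with interior $\Omega$, and $x\leq y$ means $y-x\in P$. Fix $a\in\Omega$ and give $\bbr^d$ the norm $|x|=\inf\{t\geq 0:-ta\leq x\leq ta\}$. For $P=\bbr_+^2$ we take $a=(1,1)$. Hilbert spaces are separable, and inner products are linear in the second variable.

An $\en$-semigroup over $P$ is a point-$\sigma$-weakly continuous semigroup $\alpha=\{\alpha_x\}_{x\in P}$ of unital normal $*$-endomorphisms of $B(H)$ with $\alpha_0=\mathrm{id}$. An $\en$-semigroup over $\bbr_+^2$ is the same as a commuting pair of one parameter ones. For $x,y\in P$ we write $\alpha^{x,y}$ for the $\en$-semigroup $(s,t)\mapsto\alpha_{sx+ty}$ over $\bbr_+^2$.

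The product system of $\alpha$ consists of the Hilbert spaces
\[
E(x)=\{\xi\in B(H):\alpha_x(X)\xi=\xi X\ \ \forall X\in B(H)\},\qquad \langle\xi|\zeta\rangle 1=\xi^*\zeta .
\]
Multiplication identifies $E(x)\otimes E(y)$ with $E(x+y)$. A \emph{unit along $x$} is a strongly continuous semigroup of isometries $W_t\in E(tx)$. We use the following form of Arveson's theory of units (see \cite{Fock} and \cite{Arveson}).

\begin{thm}[Arveson]\label{Arv}
Let $O$ be a unit along $x$. The subsystem of $\{E(tx)\}_{t>0}$ generated by the units is isomorphic to a system of Fock spaces $\Gamma(L^2((0,t),\kk_x))$, with $O$ corresponding to the vacuum. The units along $x$, modulo factors $e^{i\lambda t}$, correspond bijectively to the vectors of $\kk_x$. If $W,W'$ correspond to $f,f'$, then
\begin{equation}\label{cov}
\frac{\langle W_t|W'_t\rangle}{\langle W_t|O_t\rangle\langle O_t|W'_t\rangle}=e^{t\langle f|f'\rangle},\qquad |\langle W_t|W'_t\rangle|^2=e^{-t\|f-f'\|^2}.
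\end{equation}
\end{thm}

The index of $\alpha^x$ is $\dim\kk_x$, and $\alpha^x$ is of type I when this subsystem is everything. Semigroups of automorphisms count as type I, with index $0$.

For $p\leq q$ in $\bbr^d$ let $\cla[p,q]$ be a copy of $B(E(q-p))$. If $p'\leq p\leq q\leq q'$, embed $\cla[p,q]$ in $\cla[p',q']$ by $T\mapsto 1\otimes T\otimes1$. Let $\cla$ be the union of these algebras, and let $\tau_y$ be the automorphism of $\cla$ which carries $\cla[p,q]$ identically onto $\cla[p+y,q+y]$. The algebras $\cla[p,q]$ and $\cla[p',q']$ commute when $q\leq p'$.

A state $\nu$ of $\cla$ is \emph{locally normal} if it is normal on each $\cla[p,q]$. Every normal state of one $\cla[p,q]$ has a locally normal extension, obtained as an infinite product. Under the usual identification $\cla[0,x]=\alpha_x(B(H))'$ we have $\tau_y=\alpha_y$ for $y\in P$. Hence $y\mapsto\nu(\tau_yT)$ is continuous for locally normal $\nu$ and $T\in\cla$.

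For $\xi\in E(x)$ put $[\xi]=\xi\xi^*\in\cla[0,x]$. For unit vectors $v,w\in E(x)$ put
\[
w^\perp=1-[w],\qquad D(v,w)=\|[v]-[w]\|=(1-|\langle v|w\rangle|^2)^{1/2}.
\]
There is a $\lambda\in\mathbb{T}$ with $\|v-\lambda w\|\leq2D(v,w)$, and
\[
\max(D(v,w),D(v',w'))\leq D(vv',ww')\leq D(v,w)+D(v',w').
\]
We also note that any two projections $T,F$ satisfy
\begin{equation}\label{twoproj}
T\leq 2(1-F)+2\|TF\|^2 .
\end{equation}

\begin{dfn}
A state $\sigma$ of $\cla$ is \emph{tempered} if $\sigma(\tau_yT)\leq e^{|y|}\sigma(T)$ for all $T\geq0$ and $y\in\bbr^d$. Given such a state, a vector $\chi\in E(x)$ and a unit vector $w\in E(y)$, put
\[
N(\chi,w)=\sigma\big([\chi]\,\tau_x(w^\perp)\big)^{1/2}.
\]
\end{dfn}

One may read $N(\chi,w)^2$ as the probability of seeing $\chi$ and then failing to see $w$. Let $\mu$ be the probability measure on $\bbr^d$ with density proportional to $e^{-|y|}$. Then $\int\nu\circ\tau_y\,d\mu(y)$ is tempered for every locally normal $\nu$.

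\begin{lmma}\label{basic}
Let $\sigma$ be tempered and let $v,w$ be unit vectors.
\begin{enumerate}
\item[(a)] $N(\cdot,w)$ is a seminorm on each fibre, and $N(\xi\chi,w)^2\leq e^{|x|}\|\xi\|^2N(\chi,w)^2$ for $\xi\in E(x)$.
\item[(b)] $N(\chi,vw)^2=N(\chi,v)^2+N(\chi v,w)^2$.
\item[(c)] If $v,w$ lie in the same fibre, then $\sigma([\chi])D(v,w)^2\leq2N(\chi,v)^2+2N(\chi,w)^2$.
\item[(d)] If $w\in E(y)$, then $N(w^k,w)^2\leq e^{k|y|}\sigma((w^{k+1})^\perp)/(k+1)$.
\end{enumerate}
\end{lmma}
\textit{Proof.} For (a), $N(\cdot,w)^2$ is a positive quadratic form and $[\xi]\leq\|\xi\|^2$. For (b), if $v\in E(y)$ then $(vw)^\perp=v^\perp+[v]\tau_y(w^\perp)$. For (c), $v^\perp+w^\perp\geq1-|\langle v|w\rangle|\geq D(v,w)^2/2$. Finally (b) gives $\sum_{i=0}^kN(w^i,w)^2=\sigma((w^{k+1})^\perp)$, and by (a) each term is at least $e^{-k|y|}N(w^k,w)^2$. \hfill $\Box$

\medskip
The next lemma produces units from Trotter products.

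\begin{lmma}\label{limit}
Let $b\in P$, and let unit vectors $v_t\in E(tb)$ be given for dyadic rational $t>0$. Put $g(t)=\limsup_n D\big((v_{2^{-n}})^{2^nt},v_t\big)$. If $g(t)<1$ for all small $t$, then there is a unit $Z$ along $b$ with $D(Z_t,v_t)\leq g(t)$ for all dyadic $t$.
\end{lmma}
\textit{Proof.} Along a subsequence, $(v_{2^{-n}})^{2^nt}$ converges weakly in $E(tb)$ for every dyadic $t$. The limits satisfy $z_{s+t}=z_sz_t$, $\|z_t\|\leq1$ and $|\langle z_t|v_t\rangle|^2\geq1-g(t)^2$. So they are all non-zero. After normalising them we have $D(z_t,v_t)\leq g(t)$.

Put $\gamma_t=\alpha_{tb}$. The projections $F_t=z_tz_t^*$ decrease with $t$, commute with $\gamma_t(B(H))$, and satisfy $F_{s+t}=F_s\gamma_s(F_t)$. Their supremum commutes with $\gamma_t(X)$ for all $t>0$ and $X\in B(H)$. It therefore commutes with $X$, and equals $1$. Since $0\leq F_s-F_{s+t}\leq\gamma_s(1-F_t)$, Dini's theorem shows that $t\mapsto\rho(F_t)$ is uniformly continuous on bounded sets for each normal state $\rho$. Thus $F$ extends strongly continuously to $\bbr_+$, and $X\mapsto F_t\gamma_t(X)$ is a continuous semigroup of normal $*$-endomorphisms.

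For dyadic $t$ this endomorphism is $\Ad z_t$. By continuity, for every $t$ it sends rank one projections to projections of rank at most one, so it preserves the compact operators. Such a semigroup is of the form $\Ad Z_t$ for a strongly continuous semigroup of isometries (\cite[Proposition 3.4.1]{Arveson}, or \cite[Theorem 3.7]{ASS} with $d=1$). Then $Z_tZ_t^*=F_t$ and $\gamma_t(X)Z_t=Z_tX$, as required. \hfill $\Box$

\section{Approximate units}

From now on $\theta=9/20$. What matters is that $\theta<1/2<5\theta/4$.

\begin{dfn}
Let $0<\eta\leq1$. An \emph{approximate unit of size $\eta$} is a family of unit vectors $u_x\in E(x)$, $x\in P$, with $u_0=1$ and
\[
D(u_xu_y,u_{x+y})\leq\eta|x+y|^\theta\quad\text{whenever }|x+y|\leq10 .
\]
\end{dfn}

Our aim is to compare $(u_{\delta b})^k$ with $u_{k\delta b}$ as $\delta\to0$. Adding up the errors over dyadic scales gives a divergent series. We shall instead estimate the probability that the first failure occurs at a given step.

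In this section we fix a tempered state $\sigma$ and an approximate unit $u$ of size $\eta$. The letter $C$ and the symbol $\lesssim$ stand for constants depending only on the number $K\geq 1$ below. In all applications $K$ is an absolute constant.

Put $F[p,q]=\tau_p[u_{q-p}]$. For $p'\leq p\leq q\leq q'$ with $|q'-p'|\leq10$ we have
\begin{equation}\label{F}
\begin{split}
\|F[p,q]F[q,q']-F[p,q']\|&\leq|q'-p|^\theta,\\
F[p',q']&\leq F[p,q]+2|q'-p'|^\theta .
\end{split}
\end{equation}

\begin{dfn}
A \emph{ladder of depth $n$} is a product $\chi=\chi_0\chi_1\cdots\chi_n$ of unit vectors $\chi_j\in E(x_j)$ such that
\[
2^{-j}a\leq x_j\leq4\cdot2^{-j}a,\qquad D(\chi_j,u_{x_j})\leq K\eta2^{-j\theta}.
\]
\end{dfn}

Summing a geometric series gives
\begin{equation}\label{geom}
D(\chi_i\cdots\chi_j,\,u_{x_i+\cdots+x_j})\lesssim\eta2^{-i\theta}.
\end{equation}
The following lemma improves Lemma \ref{basic}(d) by a power of the scale, when the run $w^k$ comes after a ladder.

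\begin{lmma}\label{gain}
Let $\chi$ be a ladder of depth $n$, let $0\leq j\leq n$ and put $r=2^{-j}$. Let $\zeta\in E(z)$, let $w\in E(y)$ be a unit vector and let $k\geq0$. Suppose that $|z+(k+1)y|\leq9r$ and $D(w^{k+1},u_{(k+1)y})\leq Kr^\theta$. Then
\[
N(\chi_0\cdots\chi_{j-1}\zeta w^k,w)^2\lesssim\frac{r^{\theta/2}}{k+1}\,\|\zeta\|^2 .
\]
\end{lmma}
\textit{Proof.} Put $R=18r$, $l=\lfloor j/2\rfloor$ and $L=2^{-l}$, so that $\sqrt r\leq L\leq\sqrt{2r}$. If $R>L/2$, then $r$ is bounded below and Lemma \ref{basic}(a),(d) suffice. So assume $R\leq L/2$.

Let $x=x_l+\cdots+x_{j-1}$, so that $La\leq x\leq8La$. For $0\leq i\leq k$ define commuting projections
\[
G_i=\tau_{iy-x}[\chi_l\cdots\chi_{j-1}],\qquad h_i=\tau_{z+iy}\big([w^k]\,\tau_{ky}(w^\perp)\big).
\]
As $\sigma$ is tempered, the left side of the desired inequality is at most $C\|\zeta\|^2\sigma(G_ih_i)$ for each $i$. It is therefore enough to show that $\sum_i\sigma(G_ih_i)\lesssim r^{\theta/2}$.

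Number the cells $[z+my,z+(m+1)y]$ by $m$. Then $h_i$ is the event that the cells $i,\dots,i+k-1$ carry $w$ and the cell $i+k$ does not. So the $h_i$ are mutually orthogonal, and by \eqref{F}
\[
\sum_ih_i\leq\tau_{z+ky}\big((w^{k+1})^\perp\big)\leq1-F[0,Ra]+Cr^\theta .
\]
Put $F=F[-La/2,0]$. Since $iy-x\leq-La/2$ and $0\leq iy$, \eqref{F} and \eqref{geom} give $G_i\leq F+CL^\theta$. Both sides commute with $h_i$, and $F$ commutes with $\cla[0,Ra]$. Hence
\[
\sum_i\sigma(G_ih_i)\leq g+CL^\theta,\qquad\text{where } g=\sigma\big(F(1-F[0,Ra])\big).
\]

For $0\leq t\leq L/2$ we have $F\leq F[-ta,0]+CL^\theta$. Translating by $ta$ and using \eqref{F} again, we get
\[
g\lesssim\sigma(F[0,ta])-\sigma(F[0,(t+R)a])+CL^\theta .
\]
Average over the multiples $t$ of $R$ in $[0,L/2]$. The sum telescopes, and so $g\lesssim R/L+L^\theta\lesssim r^{\theta/2}$. \hfill $\Box$

\medskip
We can now replace the end of a ladder by a run of $w$, one scale at a time.

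\begin{lmma}\label{compare}
Let $\chi$ be a ladder of depth $n$, and put $\delta=2^{-n}$ and $s_j=x_j+\cdots+x_n$. Let $0\leq m\leq n$ and $k=2^{n-m}-1$. Let $|y|\leq\delta$, and let $w\in E(y)$ and $\zeta\in E(s_m-ky)$ be unit vectors with
\[
D(w^i,u_{iy})\leq K\eta(i\delta)^\theta\ \ (1\leq i\leq k+1),\qquad D(\zeta,u_{s_m-ky})\leq K\eta2^{-m\theta}.
\]
Then $|N(\chi,w)-N(\chi_0\cdots\chi_{m-1}\zeta w^k,w)|\lesssim\eta\sqrt\delta$.
\end{lmma}
\textit{Proof.} Put $k_j=2^{n-j}-1$ for $m\leq j\leq n$, and $k_{n+1}=0$. Note that $k_jy\leq s_j$. Put $\zeta_m=\zeta$, $\zeta_j=u_{s_j-k_jy}$ for $m<j\leq n$, and $\zeta_{n+1}=1$. The vectors
\[
\Psi_j=\chi_0\cdots\chi_{j-1}\zeta_jw^{k_j}\qquad(m\leq j\leq n+1)
\]
lie in one fibre, and we have to compare $\Psi_m$ with $\Psi_{n+1}=\chi$. For $\lambda\in\mathbb{T}$,
\[
\Psi_j-\lambda\Psi_{j+1}=\chi_0\cdots\chi_{j-1}\big(\zeta_jw^{k_j-k_{j+1}}-\lambda\chi_j\zeta_{j+1}\big)w^{k_{j+1}} .
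\]
Both products in the bracket are within $D$-distance $C\eta2^{-j\theta}$ of $u_{s_j-k_{j+1}y}$. So for a suitable $\lambda$ the bracket has norm $\lesssim\eta2^{-j\theta}$. Since $k_{j+1}+1\geq2^{n-j-1}$, Lemma \ref{gain} gives
\[
|N(\Psi_j,w)-N(\Psi_{j+1},w)|\lesssim\eta\,2^{-5j\theta/4}\,2^{(j-n)/2}=\eta\sqrt\delta\,2^{-j/16}.
\]
Now sum over $j$. \hfill $\Box$

\begin{ppsn}\label{main}
There are absolute constants $\eta_0,t_0,C_0>0$ with the following property. Let $\sigma$ be tempered and let $u$ be an approximate unit of size $\eta\leq\eta_0$. Assume one of the following.
\begin{enumerate}
\item[(I)] There is a unit $W$ along $a$ such that $u_{ta}=W_t$, $\sigma(W_1^\perp)\leq\eta^2$, and $\|u_x^\perp[W_t]\|^2\leq\eta^2t$ for $|x|\leq t\leq1$.
\item[(II)] $P=\bbr_+^2$ and $u_{(s,t)}=U_sV_t$, where $U,V$ are units along $(1,0),(0,1)$ with $\sigma(U_1^\perp)\leq\eta^2$ and $\sigma(V_1^\perp)\leq\eta^2$.
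\end{enumerate}
Then for $b\in P$ with $|b|\leq1$, $\delta=2^{-n}$ and $k\delta\leq t_0$,
\[
D\big((u_{\delta b})^k,u_{k\delta b}\big)\leq C_0\,\eta\sqrt{k\delta}.
\]
\end{ppsn}
\textit{Proof.} (1) We first show that if $\chi$ is a ladder of depth $n$ with $x_n\leq3\delta a$, where $\delta=2^{-n}$, then
\begin{equation}\label{rate}
N(\chi,u_y)\lesssim\eta\sqrt\delta\qquad(y\in P,\ |y|\leq\delta).
\end{equation}
Let $Z$ be $W$ in case (I), and $U$ or $V$ in case (II). Apply Lemma \ref{compare} with $m=0$ and $w=Z_\delta$, followed by Lemma \ref{basic}(a),(d). This gives $N(\chi',Z_\delta)\lesssim\eta\sqrt\delta$ for every ladder $\chi'$ of depth $n$. In case (I), \eqref{twoproj} gives $u_y^\perp\leq2W_\delta^\perp+2\eta^2\delta$, and \eqref{rate} follows. In case (II), with $y=(s,t)$, Lemma \ref{basic}(b) gives
\[
N(\chi,u_y)^2\leq N(\chi,U_\delta)^2+N(\chi U_s,V_\delta)^2 .
\]
Here $\chi U_s$ is a ladder with last factor $\chi_nU_s$, after enlarging $K$. So \eqref{rate} follows again.

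(2) Now take $\chi_j=u_{2^{-j}a}$ and $\chi=\chi_0\cdots\chi_n$. We have $D(\chi u_{\delta a},u_{2a})\lesssim\eta$. Also $\sigma(u_{2a}^\perp)\lesssim\eta^2$ by Lemma \ref{basic}(a),(b). Hence $\sigma([\chi])\geq\sigma([\chi u_{\delta a}])\geq1/2$ if $\eta_0$ is small.

(3) Put $y=\delta b$ and $w=u_y$. Let $1\leq k\leq 2^n$, and suppose that
\begin{equation}\label{hyp}
D(w^i,u_{iy})\leq\eta(i\delta)^\theta\qquad(1\leq i<k).
\end{equation}
Fix such an $i$, and choose $m$ with $2^{n-m}\leq i<2^{n-m+1}$. Let $\chi'$ be the ladder obtained from $\chi$ on replacing $\chi_m$ by $u_{2^{-m}a+iy}$. We can write
\[
\chi w^i=\chi_0\cdots\chi_{m-1}\,\zeta\,w^{2^{n-m}-1},\qquad\zeta=\chi_m\cdots\chi_n\,w^{\,i+1-2^{n-m}} .
\]
By \eqref{geom} and \eqref{hyp}, Lemma \ref{compare} applies to $\chi'$, $w$ and $\zeta$. Together with \eqref{rate} for $\chi'$, it gives $N(\chi w^i,w)\lesssim\eta\sqrt\delta$. For $i=0$ this is \eqref{rate} itself. Lemma \ref{basic}(b) now yields
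\[
N(\chi,w^k)^2=\sum_{i<k}N(\chi w^i,w)^2\lesssim\eta^2k\delta .
\]

Next choose $m$ with $2^{-m-1}<k\delta\leq2^{-m}$. If $\chi_m\cdots\chi_n$ is regarded as a single factor, then $\chi$ is a ladder of depth $m$. So \eqref{rate} gives $N(\chi,u_{ky})^2\lesssim\eta^2k\delta$. By (2) and Lemma \ref{basic}(c), we conclude that
\[
D(w^k,u_{ky})\leq C_0\eta\sqrt{k\delta}
\]
with an absolute constant $C_0$.

Choose $t_0\leq1$ so that $C_0\sqrt t\leq t^\theta$ for $t\leq t_0$. If $k\delta\leq t_0$, the last estimate extends \eqref{hyp} to $i=k$. The proposition follows by induction on $k$. \hfill $\Box$

\section{Units along rays}

We begin by constructing a unit along an interior ray from units along the two axes. The first step is to see that the given units almost commute at small scales.

\begin{lmma}\label{commute}
There are absolute constants $\eta_1,C_1>0$ with the following property. Let $P=\bbr_+^2$, let $U,V$ be units along the two axes, and let $\sigma$ be a tempered state with $\sigma(U_1^\perp),\sigma(V_1^\perp)\leq\eta^2$, where $0<\eta\leq\eta_1$. Then $u_{(s,t)}=U_sV_t$ is an approximate unit of size $C_1\eta$.
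\end{lmma}
\textit{Proof.} Put $\delta_j=2^{-j}$, $\chi_j=U_{\delta_j}V_{\delta_j}$, $\chi^{(n)}=\chi_0\cdots\chi_n$ and
\[
e_n=\sup_{s,t\leq\delta_n}D(U_sV_t,V_tU_s),\qquad B_n=\eta2^{-n/2}\Big(1+\sum_{j\leq n}2^{j/2}e_j\Big).
\]
Fix $n$ and $s,t\leq\delta=\delta_n$. Let $b_j=\delta_j+\cdots+\delta_n$, $b_{n+1}=0$, and
\[
\Psi_j=\chi_0\cdots\chi_{j-1}V_{b_j+t}U_{b_j}\qquad(0\leq j\leq n+1).
\]
Then $\Psi_{n+1}=\chi^{(n)}V_t$, and
\[
\Psi_j-\lambda\Psi_{j+1}=\chi_0\cdots\chi_{j-1}\big(V_{b_j+t}U_{\delta_j}-\lambda U_{\delta_j}V_{b_j+t}\big)U_{b_{j+1}} .
\]
As $b_j+t\leq2\delta_j$, the bracket has norm at most $4e_j$ for a suitable $\lambda\in\mathbb{T}$. As $b_{j+1}=\delta_j-\delta$, Lemma \ref{basic}(d) gives $N(U_{b_{j+1}},U_\delta)\lesssim\eta2^{(j-n)/2}$. In particular $N(\Psi_0,U_\delta)\lesssim\eta2^{-n/2}$. Summing over $j$ with Lemma \ref{basic}(a), we get $N(\chi^{(n)}V_t,U_\delta)\lesssim B_n$.

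The vectors $\chi_0\cdots\chi_{j-1}U_{b_j+s}V_{b_j}$ give $N(\chi^{(n)}U_s,V_\delta)\lesssim B_n$ in the same way. By Lemma \ref{basic}(b), both $N(\chi^{(n)},U_sV_t)$ and $N(\chi^{(n)},V_tU_s)$ are $\lesssim B_n$. Consequently
\[
\sigma([\chi^{(n)}])\,e_n^2\lesssim B_n^2,\qquad\sigma([\chi^{(n)}])-\sigma([\chi^{(n+1)}])\lesssim B_n^2 .
\]

Suppose that $e_j\leq2^{-j\theta}$ for $j<n$. The $e_j$ decrease and $e_0\leq1$, so $e_n\leq2\cdot2^{-n\theta}$. Since $\theta<1/2$, it follows that $B_j\lesssim\eta2^{-j\theta}$ for $j\leq n$. Also $\sigma(\chi_0^\perp)\lesssim\eta^2$. So for small $\eta_1$ we get $\sigma([\chi^{(n)}])\geq1/2$, and then $e_n\leq C\eta2^{-n\theta}\leq2^{-n\theta}$. By induction this holds for all $n$. For $s,t\leq10$ we have $D(U_sV_t,V_tU_s)\leq100e_0$, and the lemma follows. \hfill $\Box$

\begin{ppsn}\label{sum}
Let $U,V$ be units along $x,y\in P$, and let $\epsilon>0$. For all sufficiently small $\kappa>0$ there is a unit $Z$ along $x+\kappa y$ such that $D(Z_t,U_tV_{\kappa t})\leq\epsilon\sqrt t$ for all small dyadic $t$.
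\end{ppsn}
\textit{Proof.} Passing to $\alpha^{x,y}$, we may assume that $P=\bbr_+^2$, $x=(1,0)$ and $y=(0,1)$. Let $\eta>0$, and choose $R$ with $\mu\{z:|z_1|>R-1\}<\eta^2$. Let $\nu$ be a locally normal state which on $\cla[-Rx,Rx]$ is the vector state of $U_{2R}$. Put
\[
\sigma_\kappa=\int\nu\circ\tau_{(z_1,\kappa z_2)}\,d\mu(z).
\]
For $\kappa>0$ this is a tempered state for the rescaled semigroup $\alpha^{x,\kappa y}$, and $\sigma_\kappa\to\sigma_0$ pointwise as $\kappa\to0$.

By the choice of $R$, $\sigma_0(U_1^\perp)<\eta^2$. Since $V_t^\perp$ decreases to $0$ as $t\to0$, there is a $t>0$ with $\sigma_0(V_t^\perp)<\eta^2$. Hence $\sigma_\kappa(U_1^\perp)<\eta^2$ and $\sigma_\kappa(V_\kappa^\perp)<\eta^2$ for all small $\kappa$. If $\eta$ was chosen small enough, we obtain $Z$ by applying Lemma \ref{commute}, Proposition \ref{main}(II) with $b=(1,1)$, and Lemma \ref{limit} to $\alpha^{x,\kappa y}$. \hfill $\Box$

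\medskip
In the other direction, a unit along an interior ray extends to the whole cone in an infinitesimal sense. We write $v_t\approx w_t$ if $D(v_t,w_t)=o(\sqrt t)$ as $t=2^{-n}\to0$.

\begin{dfn}
A \emph{germ} is a family of unit vectors $u_x\in E(x)$, $x\in P$, such that
\begin{enumerate}
\item[(1)] $u_{tx}u_{ty}\approx u_{t(x+y)}$ for all $x,y\in P$, and
\item[(2)] for each $x\in P$ there is a unit $Z$ along $x$ with $Z_t\approx u_{tx}$.
\end{enumerate}
We call $Z$ the \emph{tangent} of $u$ along $x$. By \eqref{cov} it is unique up to a factor $e^{i\lambda t}$.
\end{dfn}

\begin{ppsn}\label{germ}
Every unit along a point of $\Omega$ is a tangent of some germ.
\end{ppsn}
\textit{Proof.} We may take the given point as $a$. Let $W$ be the unit, and let $\nu$ be the locally normal state which on each $\cla[sa,ta]$ is the vector state of $W_{t-s}$. It is invariant under $\tau_{sa}$, and it is a product state across each point $sa$.

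(1) Let $|p|\leq t\leq1/3$ and $n=\lfloor1/(3t)\rfloor$. The projection $\tau_p[W_t]$ lies in $\cla[-ta,2ta]$. Its translates by $3ita$, $0\leq i<n$, are therefore independent under $\nu$, and their product dominates $\tau_p[W_1]$. So
\[
\nu(\tau_p[W_t])^n\geq\nu(\tau_p[W_1]).
\]
The right side tends to $1$ as $p\to0$. It follows that the increasing function
\[
\epsilon(t)=\sup\{s^{-1}\nu(\tau_p(W_s^\perp)):0<s\leq t,\ |p|\leq s\}
\]
is bounded and tends to $0$ with $t$.

(2) Let $x\in P\setminus\{0\}$ and $t=|x|$. The projection $\tau_x[W_t]$ has rank one in $\cla[x,ta]\otimes\cla[ta,ta+x]$. On this algebra $\nu$ is a product state, whose second factor is a translate of $\nu|_{\cla[0,x]}$. Hence the largest eigenvalue of the density matrix of $\nu|_{\cla[0,x]}$ is at least $\nu(\tau_x[W_t])\geq1-t\epsilon(t)$. Let $u_x$ be a corresponding unit eigenvector, with $u_{ta}=W_t$ and $u_0=1$. Then
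\[
\|u_x^\perp[W_t]\|^2=\nu(u_x^\perp)\leq t\epsilon(t)\qquad(t\geq|x|).
\]
Now let $t=|x+y|$. By \eqref{twoproj}, $u_y^\perp\leq2W_t^\perp+2t\epsilon(t)$, so $\nu(\tau_x(u_y^\perp))\leq4t\epsilon(t)$. Thus $\nu((u_xu_y)^\perp)\leq5t\epsilon(t)$. As in Lemma \ref{basic}(c), we get
\[
D(u_xu_y,u_{x+y})^2\leq12\,t\epsilon(t).
\]
This gives the first condition for a germ.

(3) Let $\Delta=2^{-j}$. The state $\sigma=\int\nu\circ\tau_{\Delta y}\,d\mu(y)$ is tempered for the rescaled semigroup $\{\alpha_{\Delta x}\}_{x\in P}$. Since $W_t^\perp$ increases with $t$,
\[
\sigma(W_\Delta^\perp)\leq\Delta\int(1+|y|)\,\epsilon\big(\Delta(1+|y|)\big)\,d\mu(y)=o(\Delta).
\]
By this and (2), the family $\{u_{\Delta x}\}$ satisfies hypothesis (I) of Proposition \ref{main} with a size $\eta(\Delta)=o(\sqrt\Delta)$. So for $b\in P$ with $|b|\leq1$, small $\Delta$ and dyadic $t\leq t_0\Delta$,
\[
\limsup_nD\big((u_{2^{-n}b})^{2^nt},u_{tb}\big)\leq C_0\,\eta(\Delta)\sqrt{t/\Delta}.
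\]
The left side does not involve $\Delta$, so it is $o(\sqrt t)$. Lemma \ref{limit} gives a tangent along $b$. Rescaling $b$ by powers of $2$ gives tangents along all points of $P$. \hfill $\Box$

\begin{thm}\label{face}
Let $\alpha$ be an $\en$-semigroup over $P$ and let $x,y\in P$. Then $\alpha^{x+y}$ is spatial if and only if $\alpha^x$ and $\alpha^y$ are spatial. Thus $\{x\in P:\alpha^x\text{ is spatial}\}$ is a face of $P$. In particular, either $\alpha^x$ is spatial for all $x\in P$, or $\alpha^x$ is of type III for all $x\in\Omega$.
\end{thm}
\textit{Proof.} If $\alpha^{x+y}$ is spatial, apply Proposition \ref{germ} to $\alpha^{x,y}$. Conversely, if $\alpha^x$ and $\alpha^y$ are spatial, then $\alpha^{x+\kappa y}$ is spatial for some $\kappa>0$ by Proposition \ref{sum}. As $(1,\kappa)$ is an interior point of $\bbr_+^2$, Proposition \ref{germ} shows that every ray of $\alpha^{x,y}$ is spatial. \hfill $\Box$

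\begin{rmrk}
Germs cannot be replaced by units over $P$. The decomposable examples of \cite{Sundar} are spatial along every ray, and some of them have no unit over $P$.
\end{rmrk}

\section{The index}

A face of $P$ is a closed convex cone. So after restricting $\alpha$ to its spatial face, we may assume that every $\alpha^x$ is spatial. We do so in this section.

Fix a germ $v^0$. For each $x\in P$ use its tangent along $x$ as the unit $O$ of Theorem \ref{Arv}. For a germ $u$, let $\pi_x(u)\in\kk_x$ be the vector corresponding to the tangent of $u$ along $x$. For units over $P$, the following additivity is the basis of the index defined in \cite{SS}.

\begin{lmma}\label{additive}
For germs $u,v$ the map $P\ni x\mapsto\langle\pi_x(u)|\pi_x(v)\rangle$ is additive.
\end{lmma}
\textit{Proof.} For unit vectors in one fibre put
\[
\Lambda(\xi,\zeta,w)=\frac{\langle\xi|\zeta\rangle}{\langle\xi|w\rangle\langle w|\zeta\rangle}.
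\]
This quantity ignores phases and is multiplicative under tensor products.

Consider finitely many unit vectors depending on $t$, at mutual $D$-distance $O(\sqrt t)$. Choose their phases so that their inner products with a fixed one of them are positive. Then all mutual inner products are $1+O(t)$, and so
\[
\Lambda(\xi,\zeta,w)=1+\langle\xi-w|\zeta-w\rangle+O(t^2).
\]
With these phases, $\xi\approx\xi'$ implies $\|\xi-\xi'\|=o(\sqrt t)$. So replacing the arguments of $\Lambda$ by $\approx$-equivalent ones changes it by $o(t)$. By \eqref{cov},
\[
\Lambda(u_{tx},v_{tx},v^0_{tx})=1+t\langle\pi_x(u)|\pi_x(v)\rangle+o(t).
\]
Now use the first condition for a germ and the multiplicativity of $\Lambda$. \hfill $\Box$

\medskip
By the rank of an operator we mean the dimension of the closure of its range. Two operator valued maps $Q,Q'$ are \emph{congruent} if $Q'(x)=S^*Q(x)S$ for all $x$ and a fixed bounded invertible $S$.

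\begin{thm}\label{pencil}
Let $\alpha$ be an $\en$-semigroup over $P$ which is spatial along one interior ray. There is a unique linear map $Q$ from $\bbr^d$ to the bounded self-adjoint operators on $\kk_a$ such that
\[
\langle\pi_x(u)|\pi_x(v)\rangle=\langle\pi_a(u)|Q(x)\pi_a(v)\rangle
\]
for all germs $u,v$ and all $x\in P$. It has the following properties.
\begin{enumerate}
\item[(1)] $Q(x)\geq0$ for $x\in P$, and $Q(x)$ is invertible for $x\in\Omega$.
\item[(2)] $\ind(\alpha^x)=\rank Q(x)$ for all $x\in P$.
\item[(3)] Up to congruence, $Q$ depends only on the cocycle conjugacy class of $\alpha$.
\end{enumerate}
In particular $\ind(\alpha^x)$ is monotone and subadditive in $x$, and it is constant on the relative interior of each face of $P$.
\end{thm}
\textit{Proof.} By Proposition \ref{germ}, $\pi_a$ maps the germs onto $\kk_a$. Given $x\in P$, choose an integer $n\geq 1$ with $x\leq na$. By Lemma \ref{additive}, the assignment
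\[
\sqrt n\,\pi_a(u)\longmapsto\pi_x(u)\oplus\pi_{na-x}(u)
\]
preserves inner products. It is therefore well defined, linear and isometric. So $\pi_x=T_x\pi_a$ for a bounded linear map $T_x:\kk_a\to\kk_x$. Put $Q(x)=T_x^*T_x$. This map is additive and positive on $P$, hence monotone and positively homogeneous, and it extends linearly to $\bbr^d$. As $Q(a)=1$, we have (1).

For (2) we must show that $T_x$ has dense range. Let $f\in\kk_x$ correspond to the unit $U$, let $V$ be a unit along $a$, and let $\epsilon>0$. Proposition \ref{sum} gives a unit $Z$ along $x+\kappa a\in\Omega$ with $D(Z_t,U_tV_{\kappa t})\leq\epsilon\sqrt t$. By Proposition \ref{germ}, $Z$ is a tangent of a germ $u$. Then $Z_t\approx u_{tx}u_{t\kappa a}$, and so
\[
D(u_{tx},U_t)\leq D(u_{tx}u_{t\kappa a},U_tV_{\kappa t})\leq\epsilon\sqrt t+o(\sqrt t).
\]
By \eqref{cov}, $\|\pi_x(u)-f\|\leq\epsilon$.

For (3), note that $\langle f|Q(x)f\rangle=\|\pi_x(u)-\pi_x(v)\|^2$ when $f=\pi_a(u)-\pi_a(v)$. Changing $v^0$ changes each $\pi_x$ by a translation and a unitary, and so changes $Q$ by a unitary congruence. Changing $a$ to $a'$ changes $Q$ by the congruence given by the invertible map $T_{a'}$. Finally, left multiplication by a cocycle is an isomorphism of product systems which carries units to units and germs to germs.

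The last assertion holds for the rank of any pencil satisfying (1), since two points in the relative interior of a face each dominate a positive multiple of the other. \hfill $\Box$

\begin{cor}\label{commuting}
Let $\beta,\gamma$ be commuting one parameter $\en$-semigroups on $B(H)$. Then $\beta\gamma=\{\beta_t\gamma_t\}_{t\geq0}$ is spatial if and only if $\beta$ and $\gamma$ are spatial. In that case
\[
\max(\ind\beta,\ind\gamma)\leq\ind(\beta\gamma)\leq\ind\beta+\ind\gamma,
\]
and $\{\beta_{pt}\gamma_{qt}\}_{t\geq 0}$ has the same index for all $p,q>0$.
\end{cor}

\begin{xmpl}
Let $\gamma$ be the one parameter CCR flow of index one, and let $\phi_1,\dots,\phi_n$ be non-zero linear functionals which are non-negative on $P$. The pencil of $\alpha_x=\bigotimes_i\gamma_{\phi_i(x)}$ is congruent to $\mathrm{diag}(\phi_1(x),\dots,\phi_n(x))$. Taking $P=\bbr_+^2$ and each $\phi_i$ among $s$, $t$ and $s+t$, we see that every triple of finite indices allowed by Corollary \ref{commuting} occurs.
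\end{xmpl}

\section{Rays of type I and type II}

In this section $P=\{z\in\bbr^2:|z_2|\leq z_1\}$, which is isomorphic to $\bbr_+^2$. Its rays are labelled by their slopes $m\in[-1,1]$. A \emph{line} means the graph of an affine function $\ell$ with slope in $[-1,1]$. We fix a sequence $(m_n)_{n\geq1}$ in $[-1,1]$. A slope is \emph{recurrent} if it occurs infinitely often in this sequence, and we assume that some slope is recurrent.

We start from a CCR flow and attach to each particle a thin cloud of particles of the next level, lying in the direction $m_n$. A line of slope $m_n$ almost always misses the cloud, whereas a transversal line can meet it. The geometry is borrowed from the Venetian blind construction of sets with prescribed projections \cite{Falconer}. The successive conjugations are in the spirit of Anosov and Katok \cite{AK}.

Let $r_1=1$ and $0<r_{n+1}\leq r_n/(100n^2)$. These numbers will be chosen in Lemma \ref{converge}. A \emph{particle of level $n$} is a point $z\in\bbr^2$. Its \emph{track} is the curve
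\[
\big\{\big(z_1-\tfrac12\max(|t-z_2|-r_n,0),\,t\big):t\in\bbr\big\},
\]
and its \emph{stem} is the vertical part $\{z_1\}\times(z_2-r_n,z_2+r_n)$ of the track. Each line crosses each track exactly once. A particle is to the \emph{right} of $p\in\bbr^2$ if its track meets $p+P$, and to the \emph{left} otherwise. A track through a point $c\leq p$ with $c\neq p$ is to the left of $p$.

Let $K_n=L^2(\bbr^2)$ and $\mathcal F=\Gamma(\bigoplus_{n\geq1}K_n)$. We view $\mathcal F$ as the $L^2$ space of finite configurations of particles. Let $U_y$ be the second quantization of translation by $y$. Let $M(p)\subset B(\mathcal F)$ be the type I factor belonging to the particles to the right of $p$. Then $U_yM(p)U_y^*=M(p+y)$, and $M(q)\subset M(p)$ for $p\leq q$. The restriction of $\{\Ad U_y\}_{y\in P}$ to $M(0)$ is a CCR flow.

Call a particle $z'$ of level $n+1$ a \emph{child} of a particle $z$ of level $n$ if
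\[
z'-z=(s,\,m_ns+v)\quad\text{with}\quad0<s<r_n/8,\quad|v|<r_{n+1}.
\]
The track of $z'$ then meets the stem of $z$ at the two \emph{junctions} $(z_1,\,z_2'\pm(r_{n+1}+2s))$. These do not lie on the stem of $z'$. Let $O_n(\ell)$ be the set of such pairs $(z,z')$ for which $\ell$ passes strictly between the two junctions. For these pairs $\ell$ meets the stem of $z$.

Put $c_n=(n+1)^2/r_{n+1}$. For a measurable set $O$ of such pairs, define a unitary $S[O]$ as follows. Over a configuration $\mathbf z$ of level $n$, it acts on $\Gamma(K_{n+1})$ as the Weyl operator of the function $c_n\sum_{z\in\mathbf z}1_O(z,\cdot)$. It acts trivially on the remaining levels. These functions are real, so $S[O\cup O']=S[O]S[O']$ for disjoint $O,O'$. Put
\[
S_n(\ell)=S[O_n(\ell)],\qquad G_n(\ell)=S_n(\ell)\cdots S_1(\ell),\qquad G_0(\ell)=1.
\]
These unitaries fix the vacuum, and $U_yG_n(\ell)U_y^*=G_n(\ell+y)$.

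\begin{lmma}\label{local}
The factor $M_n(p)=G_n(\ell)^*M(p)G_n(\ell)$ is the same for all lines $\ell$ through $p$. Consequently $M_n(q)\subset M_n(p)$ for $p\leq q$.
\end{lmma}
\textit{Proof.} Let $\ell,\ell'$ pass through $p$, and let $B\subset(p+P)\cup(p-P)$ be the closed region between them. A track meets $B$ in the arc joining its crossings with $\ell$ and $\ell'$. Let $X_n$ be the set of particles of level $n$ for which this arc is not contained in the stem. We claim that $Y_n=G_n(\ell')G_n(\ell)^*$
\begin{enumerate}
\item[(i)] is the product of a unitary in $M(p)$ and a unitary in $M(p)'$, and
\item[(ii)] acts only on the tensor factor $\Gamma(K_1\oplus\cdots\oplus K_n\oplus L^2(X_{n+1}))$.
\end{enumerate}
This is trivial for $n=0$. Assume it for $n-1$, and put $O=O_n(\ell)$ and $O'=O_n(\ell')$. If $(z,z')\in O\cap O'$, then both lines meet the stem of $z$, so $z\notin X_n$. Hence $S[O\cap O']$ commutes with $Y_{n-1}$, and
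\[
Y_n=S[O'\setminus O]\;Y_{n-1}\;S[O\setminus O']^* .
\]
If $(z,z')$ belongs to exactly one of $O$ and $O'$, then one of its junctions lies in $B$. This junction is on both tracks, so $z$ and $z'$ are on the same side of $p$. It is not on the stem of $z'$, so $z'\in X_{n+1}$. This proves (i) and (ii) for $n$.

By (i), $Y_n$ normalises $M(p)$, which is the first assertion. For the second, use a line through both $p$ and $q$. \hfill $\Box$

\begin{lmma}\label{converge}
The $r_n$ can be chosen so that, for each line $\ell$ of recurrent slope, $G_n(\ell)$ converges $*$-strongly to a unitary $G(\ell)$.
\end{lmma}
\textit{Proof.} Choose a total sequence of unit vectors $\xi_i\in\mathcal F$ such that $\xi_i$ contains only particles of level at most $i$. For a line $\ell$ put $h(z)=z_2-\ell(z_1)$.

Suppose that $r_1,\dots,r_n$ have been chosen. Let $\ell$ be the line of slope $m_n$ through $0$, so that $G_{n-1}(\ell)$ is already defined. Choose $r_{n+1}$ so small that, for $i\leq n$, the following event has probability less than $n^{-2}$ in the state $G_{n-1}(\ell)\xi_i$: some particle of level $n$ has $|h(z)|<2r_{n+1}$. This is possible because configurations are finite and $\{h=0\}$ is a null set.

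Let $\xi'$ be the component of $G_{n-1}(\ell)\xi_i$ off this event. It has no particles of level above $n$. As $\ell$ has slope $m_n$, a child $z'$ of $z$ satisfies $h(z')=h(z)+v$. So every particle of level $n+1$ in $S_n(\ell)\xi'$ has $|h(z')|\geq r_{n+1}$, which means that $\ell$ misses its stem. Hence all $S_k(\ell)$ with $k>n$ fix $S_n(\ell)\xi'$, and
\[
\|G_k(\ell)\xi_i-G_n(\ell)\xi_i\|\leq2/n\qquad(k\geq n\geq i).
\]

For a line of recurrent slope through $0$ this holds for infinitely many $n$, so $G_k(\ell)$ converges strongly. The adjoints converge because $G_k(\ell)^*\xi_i=G_i(\ell)^*\xi_i$ for $k\geq i$. Translation gives the result for the other lines of that slope. \hfill $\Box$

\medskip
For a line $\ell$ of recurrent slope through $p$, put $M_\infty(p)=G(\ell)^*M(p)G(\ell)$. Let $q\geq p$, and let $\ell'$ be a line of recurrent slope through $q$. By Lemma \ref{local}, $G_n(\ell')^*M(q)G_n(\ell')$ commutes with $G_n(\ell)^*M(p)'G_n(\ell)$, and this passes to the limit. So $M_\infty(p)$ does not depend on $\ell$, and $M_\infty(q)\subset M_\infty(p)$. Therefore
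\[
\alpha_y=\Ad U_y|_{M_\infty(0)}\qquad(y\in P)
\]
is an $\en$-semigroup on the type I$_\infty$ factor $M_\infty(0)$.

\begin{thm}\label{sundial}
The $\en$-semigroup $\alpha$ has a unit over $P$. It is of type I along every ray of recurrent slope. It is of type II along every ray whose slope $m$ satisfies $|m-m_n|\geq n^{-2}$ for all large $n$.
\end{thm}
\textit{Proof.} The vacuum $\Phi$ defines a pure invariant state of $M_\infty(0)$. So $X\Phi\mapsto\alpha_y(X)\Phi$ is a unit over $P$, the canonical unit of \cite[Section 6]{ASS}. If $\ell$ is a line of recurrent slope through $0$, then $G(\ell)$ commutes with the translations along $\ell$. It therefore conjugates the restriction of $\alpha$ to this ray into a one parameter CCR flow, which is of type I.

Now let $|m-m_n|\geq n^{-2}$ for $n\geq n_0$. Put $b=(1,m)$, and let $\ell$ be the line $\bbr b$.

(1) Let $k\leq\infty$ and $p\leq q$. Let $\Pi_k(p)$ and $\Pi_k(p,q)$ be the minimal projections fixing $\Phi$ in $M_k(p)$ and in $M_k(p)\cap M_k(q)'$ respectively. We claim that $\Pi_k(p,q)\to\Pi_\infty(p,q)$ strongly.

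By Lemmas \ref{local} and \ref{converge}, $\Pi_k(p)\to\Pi_\infty(p)$. Likewise there are matrix units $e^k_{ij}$ for $M_k(q)$ with $e_{00}^k=\Pi_k(q)$ and $e^k_{ij}\to e^\infty_{ij}$. We have
\[
\Pi_k(p,q)=\sum_ie^k_{i0}\,\Pi_k(p)\,e^k_{0i}.
\]
The part of this sum with $i>I$ is dominated by $1-\sum_{i\leq I}e^k_{ii}$, and the claim follows.

For a partition $0=t_0<\cdots<t_J=3$ put
\[
\mathcal N_k=\sum_{i=1}^J\big(1-\Pi_k(t_{i-1}b,t_ib)\big).
\]
This is a sum of commuting projections, and its spectral projections converge strongly to those of $\mathcal N_\infty$. For finite $k$, the operator $G_k(\ell)\mathcal N_kG_k(\ell)^*$ counts the cells of the partition of $\ell$ which are crossed by some track.

(2) Suppose that $\alpha^b$ is of type I. The canonical unit has range projections $\Pi_\infty(0,tb)$. Identify it with the vacuum as in Theorem \ref{Arv}. Then $\mathcal N_\infty$ counts occupied cells in $\Gamma(L^2((0,3),\kk_b))$, so it is bounded by the number of particles in that Fock space. Hence, in any fixed vector state, the probability that $\mathcal N_\infty\geq j$ tends to $0$ as $j\to\infty$, uniformly over all partitions. We find a vector for which this fails.

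(3) For $n\geq n_0$, call a particle $z$ of level $n$ \emph{good} if $h(z)$ lies in the interval
\[
I_n=(m-m_n)\,[r_n/32,\,r_n/16].
\]
Then $|h(z)|\leq r_n/8$, so $\ell$ crosses its track at the point $z_1b$ of the stem. A good child $z'$ of $z$ satisfies $|z_2'-\ell(z_1)|\leq|h(z')|+s<r_{n+1}+2s$, so $(z,z')\in O_n(\ell)$.

Let $z$ be good. Its children satisfy $h(z')=h(z)+v-(m-m_n)s$. Given $|v|<r_{n+1}$ and a value $h(z')\in I_{n+1}$, the solution $s$ of this equation lies within $2n^2r_{n+1}<r_n/32$ of $[r_n/32,r_n/16]$. Thus it lies in $(0,r_n/8)$. So the good children of $z$ fill a set of area
\[
\frac{2r_{n+1}|I_{n+1}|}{|m-m_n|}\geq\frac{r_{n+1}^2}{32(n+1)^2}.
\]

Let $\xi\in K_{n_0}\subset\mathcal F$ be a unit vector supported on good particles with $1<z_1<2$. Consider the state $G_k(\ell)\xi$, and let $n_0\leq n\leq k$. Given the levels up to $n$, level $n+1$ is a Poisson process with intensity $\big(c_n\sum_z1_{O_n(\ell)}(z,\cdot)\big)^2$. If level $n$ has a good particle, the number of good particles of level $n+1$ therefore has mean at least $(n+1)^2/32$. So all the levels $n_0,\dots,k$ contain good particles with probability at least
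\[
c=\prod_{n\geq n_0}\big(1-e^{-(n+1)^2/32}\big)>0 .
\]

All the particles have first coordinates in $(1,3)$, and these coordinates are almost surely distinct. For fixed $j$, the law of the levels up to $n_0+j$ is the same for all large $k$. Hence there is a partition such that, in the state $\xi$, we have $\mathcal N_k\geq j$ with probability at least $c/2$ for all large $k$. By (1) the same holds for $\mathcal N_\infty$. As $j$ is arbitrary, this contradicts (2). Since $\alpha^b$ is spatial, it is of type II. \hfill $\Box$

\begin{cor}\label{sundialcor}
\begin{enumerate}
\item[(1)] For every non-empty finite set of rays in $\bbr_+^2$, there is an $\en$-semigroup over $\bbr_+^2$ which is of type I along these rays and of type II along all the others.
\item[(2)] There are two commuting type I $\en$-semigroups whose product is of type II, and two commuting type II $\en$-semigroups whose product is of type I.
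\item[(3)] There is an $\en$-semigroup over $\bbr_+^2$ which is of type I along every rational ray and of type II along almost every ray.
\end{enumerate}
\end{cor}
\textit{Proof.} Identify $\bbr_+^2$ with $P$ by $(s,t)\mapsto(s+t,s-t)$. For (1), let $(m_n)$ run cyclically through the given slopes. The sets $\{-1,1\}$ and $\{0\}$ give (2). For (3), let $(m_n)$ take every rational value in $[-1,1]$ infinitely often, and apply the Borel--Cantelli lemma. \hfill $\Box$

\begin{rmrk}
For the commuting type I semigroups in \cite{Shalit}, Corollary \ref{commuting} rules out a product of type III. We do not know whether those particular dilations can give a product of type II.
\end{rmrk}

\section{Pure semigroups with twisted units}

We return to a general cone $P$. Following \cite{ASS}, $\alpha$ is \emph{pure} if $\bigcap_{t\geq 0}\alpha_{tb}(B(H))=\bbc$ for all $b\in\Omega$. For a continuous multiplier $\omega$ on $P$, an \emph{$\omega$-unit} is a non-zero strongly continuous family $u_x\in E(x)$ with $u_{x+y}=\omega(x,y)u_xu_y$. The examples given in \cite{ASS} for non-trivial $\omega$ are not pure. We obtain purity by averaging over phase space translations, an idea taken from Arveson's heat flow \cite{heat}.

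\begin{thm}
For every continuous multiplier $\omega$ on $P$ there is a pure $\en$-semigroup over $P$ which has an $\omega$-unit.
\end{thm}
\textit{Proof.} By \cite[Corollary 3.8 and Remark 5.4]{ASS}, only the cohomology class of $\omega$ matters, and we may assume that $\omega(x,y)=e^{i\langle Ax|y\rangle}$ for a real matrix $A$. Choose an irreducible, strongly continuous family of unitaries $\{T_x\}_{x\in\bbr^d}$ on a Hilbert space $K$ with $T_{x+y}=\omega(x,y)T_xT_y$. Let $\phi$ be a linear functional which is strictly positive on $P\setminus\{0\}$.

Let $(Z_t)_{t\geq0}$ be the compound Poisson process in $\bbr^d$ with rate one and standard Gaussian jumps. Let $H$ be the space of square integrable $K$-valued functions of its path. Splitting the path at time $t$ gives $H=L^2(Z|_{[0,t]})\otimes H$, and $\gamma_t(X)=1\otimes X$ defines an $\en$-semigroup on $B(H)$. It has the unit $v_t\xi=e^{t/2}1_{\{\text{no jump in }[0,t]\}}\otimes\xi$.

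Let $R_x$ be pointwise multiplication by $T_{x+Z_{\phi(x)}}$, and put $\alpha_x=\Ad R_x\circ\gamma_{\phi(x)}$. The unitaries $R_x\gamma_{\phi(x)}(R_y)$ and $R_{x+y}$ differ by a scalar function of the path up to time $\phi(x+y)$. Such a function commutes with the range of $\gamma_{\phi(x+y)}$, so $\alpha$ is a semigroup. It is continuous because $Z$ is continuous in probability. The isometries $u_x=R_xv_{\phi(x)}=T_xv_{\phi(x)}$ form an $\omega$-unit.

To prove purity, let $b\in\Omega$ with $\phi(b)=1$, and let $X\in\bigcap_t\alpha_{tb}(B(H))$. Write $X=\alpha_{tb}(X_t)$. By injectivity, $X_s=\alpha_{tb}(X_{s+t})$ for all $s,t\geq0$. The range of $\alpha_{tb}$ commutes with scalar functions of $Z|_{[0,t]}$. Hence each $X_s$ commutes with all scalar functions of the path, and so is a bounded $B(K)$-valued random variable. Its mean $Y_s$ satisfies
\[
Y_s=\mathbb E\big[\Ad T_{tb+Z_t}(Y_{s+t})\big].
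\]
For fixed $z\in\bbr^d$, the total variation distance between the laws of $Z_t$ and $Z_t+z$ tends to $0$ as $t\to\infty$. Since $\|Y_{s+t}\|\leq\|X\|$, it follows that $\Ad T_z(Y_s)=Y_s$. By irreducibility the $Y_s$ are scalars, and the displayed identity shows that they all equal $Y_0$. The conditional expectation of $X$ given $Z|_{[0,t]}$ is then $\Ad T_{tb+Z_t}(Y_t)=Y_0$ for every $t$. By martingale convergence, $X=Y_0$. \hfill $\Box$

\end{document}
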